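\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\WD}{W^{\mathrm{D}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\begin{document}

\title[Young measures and the distributional Jacobian]{Young measures, relaxation and boundary value problems for the distributional Jacobian}
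\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d^2/(d+1)<p<d$. We characterize the Young measures generated by deformations in $\W^{1,p}$ whose distributional and pointwise Jacobians agree, and which are either incompressible or have bounded volumetric energy. For stored energies that blow up under compression, and for incompressible ones, we obtain a relaxation formula, a necessary and sufficient quasiconvexity condition for weak lower semicontinuity, and existence of minimizers. No polyconvexity is assumed. We also treat M\"uller's problem of prescribing the distributional Jacobian. The Dirichlet problem is solvable for every Lipschitz right-hand side and arbitrary Sobolev boundary values, whereas there is a continuous right-hand side for which it is not even locally solvable, for any $p>d^2/(d+1)$.
\end{abstract}

\maketitle

\section{Introduction}

Below the critical exponent $p=d$, a map $u\in\W^{1,p}(\Omega;\R^d)$ has two Jacobians: the pointwise determinant $\det\nabla u$ and Ball's distributional determinant $\Det\nabla u$. Their difference records the volume created by cavitation. Koumatos, Rindler and Wiedemann~\cite{KRW} showed that the first of these is completely flexible, so that constraints on it disappear in weak limits. They asked for relaxation theorems with $\Det$ in place of $\det$, and they pointed to M\"uller's problem~\cite{Mu93} of deciding when $\Det\nabla u=J$ can be solved in $\W^{1,p}$.

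We treat both questions in the range
\begin{equation}\label{range}
 \frac{d^2}{d+1}<p<d,\qquad d\ge2 .
\end{equation}
These are all the subcritical exponents for which $\Det$ is weakly continuous on $\W^{1,p}$, see~\cite{Ba77,DMu}. The theorems are stated in Section~\ref{sec:statement}. We first describe how they relate to earlier work.

\subsection{Kinderlehrer--Pedregal theory}
Gradient Young measures are characterized by Jensen's inequality for quasiconvex functions~\cite{KP}. The proof cuts off sequences by convex combinations, which destroys constraints on the Jacobian. In~\cite{KRW} the pointwise constraint is restored by convex integration, without control of $\Det\nabla u$. For constraints that survive weak limits, characterizations are known for planar bi-Lipschitz and quasiconformal maps~\cite{BKr,BKa}. Theorem~\ref{thm:YM} gives one in every dimension for maps with $\Det\nabla u=1$, and for maps with $\Det\nabla u=\det\nabla u>0$ and bounded volumetric energy.

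\subsection{Relaxation and lower semicontinuity}
The first problem in Ball's list~\cite{Ba02} asks for an existence theory for quasiconvex energies with $W(A)\to\infty$ as $\det A\to0^+$. For $p<d$, energies with this behavior and natural growth are never $\W^{1,p}$-quasiconvex in the sense of~\cite{BM}, as shown in~\cite{KRW}. The relaxation formulas in~\cite{CD,CF,MO} respect the sign of the determinant, but their lower bounds assume that the relaxed density is polyconvex. The formula in~\cite{AM} admits negative determinants.

Theorem~\ref{thm:relax} needs neither restriction. On the class $\Det=\det$, the energy is weakly lower semicontinuous exactly when Morrey's inequality holds for test maps from the same class, and the relaxation is given by the corresponding envelope. The rate of blow-up is arbitrary. We do not claim that Lipschitz test maps suffice.

\subsection{First-order PDEs}
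Dacorogna and Moser~\cite{DMo} solved $\det\nabla u=J$ by diffeomorphisms for positive H\"older data. For $p<d$ the pointwise equation is solvable for all $J\in\Lp^{p/d}$ and all boundary values~\cite{KRW}. For the distributional equation we find that the boundary values and the sign of $J$ are still arbitrary (Theorem~\ref{thm:dirichlet}), but that no integrability condition on $J$, nor even continuity, is sufficient (Theorem~\ref{thm:non}).

Earlier nonexistence theorems concern more regular solutions. They cover bi-Lipschitz maps~\cite{BKl,McM}, the Dirichlet problem with $p\ge d$~\cite{GKL} and, very recently, Hardy and Lebesgue data with $p\ge d$ and no boundary condition~\cite{Hardy}.

\subsection{Cavitation}
The identity $\Det=\det$ excludes only those cavities whose signed volume is nonzero, as is well known; see~\cite{GMS,MS} for stronger conditions. Our construction uses the remaining freedom. It opens cavities bounded by immersed spheres of signed volume zero. Injectivity is neither imposed nor obtained anywhere in this paper.

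\subsection{Method}
The positive results all follow from one correction principle, Proposition~\ref{prop:corr}. We first replace a given map by a piecewise affine one that folds a Whitney triangulation, in the manner of Alexander~\cite{Al}, so that its Jacobian is large in modulus on every simplex. Shears along the faces then move prescribed amounts of volume between neighboring simplices. Finally, a radial map of the type used by Ball~\cite{Ba82} adjusts the pointwise Jacobian. The shears are chosen so that all the resulting cavities have zero volume.

With this principle one can adapt De Giorgi's gluing argument, the blow-up method~\cite{FM}, maximal function truncation~\cite{AF,FMP} and the separation argument of~\cite{KP}. The nonexistence proof uses data that oscillate on many separated scales, an idea due to Burago--Kleiner and McMullen~\cite{BKl,McM}.

\subsection{Plan of the paper}
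Sections~\ref{sec:setup} and~\ref{sec:statement} contain notation and statements. The correction principle is proved in Section~\ref{sec:corr} and is used for gluing and truncation in Section~\ref{sec:glue}. The positive theorems are deduced in Section~\ref{sec:appl}. Section~\ref{sec:non}, on nonexistence, is independent of Sections~\ref{sec:corr}--\ref{sec:appl}.

\section{Setup}\label{sec:setup}

We assume~\eqref{range} unless stated otherwise and put $q:=d^2/(d+1)$. Then $q>d-1$, and the Sobolev conjugate of $q$ is $d^2$. We write $Q:=(-\frac12,\frac12)^d$ and $Q_r(x):=x+rQ$. Functions in $\W^{1,p}_0$ are extended by zero. For the basic theory of Young measures we refer to~\cite{Pe}, and we write $\langle\nu_x,h\rangle:=\int h\,d\nu_x$.

The \textbf{distributional Jacobian} of $u\in\W^{1,p}_{\rm loc}$ is $\Det\nabla u:=\frac1d\dv[(\cof\nabla u)^Tu]$. We use two known facts.
\begin{itemize}
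\item[(D1)] If $u_j\wto u$ in $\W^{1,p}$, then $\Det\nabla u_j\to\Det\nabla u$ as distributions~\cite{Ba77}.
\item[(D2)] If $\Det\nabla u\in\Lp^1_{\rm loc}$, then $\Det\nabla u=\det\nabla u$~\cite{Mu90}.
\end{itemize}
For two maps $u,v$ we have
\begin{equation}\label{Gamma}
 \Det\nabla v-\Det\nabla u=\dv\Gamma(u,v),\quad
 \Gamma(u,v):=\int_0^1\cof\bigl((1-t)\nabla u+t\nabla v\bigr)^T(v-u)\,dt .
\end{equation}
For smooth maps this follows from Piola's identity. It extends by density, because H\"older's inequality gives
\begin{equation}\label{Gammaest}
 \fint_E|\Gamma(u,v)|\le C\Bigl(\fint_E|u-v|^{d^2}\Bigr)^{1/d^2}\Bigl(\fint_E|\nabla u|^q+|\nabla v|^q\Bigr)^{(d-1)/q}.
\end{equation}
We also use Bogovski\u{\i}'s theorem~\cite{Bo}. On a bounded Lipschitz domain, every $e\in\Lp^a$ of mean zero, $1<a<\infty$, is the divergence of a field $G\in\W^{1,a}_0$ with $\|G\|_{\W^{1,a}}\le C\|e\|_a$.

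A \textbf{volumetric modulus} is a convex, lower semicontinuous function $\kappa\colon\R\to[0,\infty]$ such that $\kappa(t)/|t|\to\infty$ as $|t|\to\infty$ and $I:=\{\kappa<\infty\}$ is a nonempty open interval or a single point. The main cases are $I=(0,\infty)$ and $I=\{1\}$. The sublevel sets of $\kappa$ are compact subsets of $I$, and $|t|\le C(1+\kappa(t))$. We fix $\kappa$ and set
\[
 \omega(A):=1+|A|^p+\kappa(\det A),\qquad \K:=\{A\in\R^{d\times d}:\det A\in I\}.
\]
The \textbf{admissible maps} on a bounded open set $\Omega$, and the \textbf{test maps} at $A\in\K$, are
\begin{align*}
 \A(\Omega)&:=\{u\in\W^{1,p}(\Omega;\R^d):\ \omega(\nabla u)\in\Lp^1(\Omega),\ \Det\nabla u=\det\nabla u\},\\
 \A_A&:=\{\varphi\in\A(2Q):\ \varphi(x)=Ax\text{ outside }Q\}.
\end{align*}
A sequence $(u_j)\subset\A(\Omega)$ has \textbf{bounded energy} if $\sup_j\int_\Omega\omega(\nabla u_j)<\infty$. Its Jacobians are then equiintegrable. By (D1), (D2) and convexity, such a sequence satisfies
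\begin{equation}\label{closed}
 u_j\wto u\text{ in }\W^{1,p}\quad\Longrightarrow\quad u\in\A(\Omega)\ \text{ and }\ \det\nabla u_j\wto\det\nabla u\text{ in }\Lp^1 .
\end{equation}

Suppose that $u\in\A(\Omega)$ is affine with gradient $A$ on $Q_r(x)$, and let $\varphi\in\A_A$. To \textbf{insert} $\varphi$ means to add $r\psi((\cdot-x)/r)$ to $u$, where $\psi(y):=\varphi(y)-Ay$. The result is admissible by~\eqref{Gamma} and (D2). It also follows from~\eqref{Gamma} that $\int_Q\det\nabla\varphi=\det A$.

Finally, every bounded open set $U$ has a \textbf{Whitney triangulation}. To construct it, take the maximal dyadic cubes in $U$ whose distance from $\partial U$ is at least $100$ times their diameter. Among their relatively open faces of all dimensions, the minimal ones partition $U$. Triangulate these by induction on the dimension, coning from their centers, and give the center of a $k$-dimensional face the color $k$.

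Let $\T$ be the set of resulting $d$-simplices. For $S\in\T$ let $x_S$ be the barycenter, $\ell_S$ the diameter, and $S^*$ the ball about $x_S$ of radius $\frac12\dist(x_S,\partial U)$. The following hold with constants depending only on $d$.
\begin{itemize}
\item The simplices have finitely many shapes up to similarity, and $\ell_S$ is comparable to $\dist(S,\partial U)$.
\item The simplices touching $S$ are bounded in number, have comparable size, and lie in $S^*$. The balls $S^*$ have bounded overlap.
\item Each $S$ has exactly one vertex of each color $0,\dots,d$.
\end{itemize}

\section{Statement of the main results}\label{sec:statement}

\begin{definition}
A \textbf{stored energy} is a continuous function $W\colon\K\to\R$ such that $c\,\omega-C\le W\le C\omega$ for some $c,C>0$. Its \textbf{envelope} is
\[
 \WD(A):=\inf_{\varphi\in\A_A}\int_QW(\nabla\varphi)\,dx,\qquad A\in\K .
\]
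We call $W$ \textbf{Det-quasiconvex} if $\WD=W$.
\end{definition}

When extended by $+\infty$, a stored energy is lower semicontinuous on $\R^{d\times d}$. By Jensen's inequality, $\omega$ is Det-quasiconvex. So is every polyconvex stored energy, and every stored energy of the form $h(A)+\kappa(\det A)$ with $h$ quasiconvex and of $p$-growth.

\begin{theorem}\label{thm:YM}
Let $\Omega$ be a bounded Lipschitz domain. For a Young measure $\nu=(\nu_x)_{x\in\Omega}$ on $\R^{d\times d}$ the following are equivalent.
\begin{itemize}
\item[(i)] $\nu$ is generated by the gradients of a sequence $(u_j)\subset\A(\Omega)$ of bounded energy.
\item[(ii)] $\nu$ has the following three properties:
\begin{itemize}
\item[(I)] $\int_\Omega\langle\nu_x,\omega\rangle\,dx<\infty$;
\item[(II)] there is $u\in\W^{1,p}(\Omega;\R^d)$ with $\nabla u=\langle\nu_x,\mathrm{id}\rangle$ and $\Det\nabla u=\langle\nu_x,\det\rangle$;
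\item[(III)] for a.e.\ $x$, the inequality $W(\nabla u(x))\le\langle\nu_x,W\rangle$ holds for all Det-quasiconvex stored energies $W$.
\end{itemize}
\end{itemize}
In this case one can arrange that $(\omega(\nabla u_j))$ is equiintegrable and that each $u_j-u$ has compact support in $\Omega$.
\end{theorem}

For $I=\{1\}$, the sequences in (i) are exactly those with $\Lp^p$-bounded gradients and $\Det\nabla u_j=1$.

\begin{theorem}\label{thm:relax}
Let $\Omega$ be a bounded Lipschitz domain and $W$ a stored energy. Put $\mathcal F_W[u]:=\int_\Omega W(\nabla u)\,dx$ for $u\in\A(\Omega)$, and $\mathcal F_W[u]:=+\infty$ for all other $u\in\W^{1,p}(\Omega;\R^d)$.
\begin{itemize}
\item[(a)] $\WD$ is the largest Det-quasiconvex stored energy below $W$.
\item[(b)] For every $u\in\W^{1,p}(\Omega;\R^d)$,
\[
 \min\Bigl\{\liminf_{j\to\infty}\mathcal F_W[u_j]:\ u_j\wto u\text{ in }\W^{1,p}\Bigr\}=\mathcal F_{\WD}[u].
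\]
The minimum is attained by a sequence with $u_j-u$ compactly supported in $\Omega$.
\item[(c)] $\mathcal F_W$ is sequentially weakly lower semicontinuous if and only if $W$ is Det-quasiconvex.
\item[(d)] Let $\Omega_0\supset\Omega$ be bounded and open, and let $g\in\W^{1,p}(\Omega_0;\R^d)$. Suppose that $X:=\{u\in\A(\Omega_0):u-g\in\W^{1,p}_0(\Omega)\}$ is nonempty, which is always true if $\Omega_0=\Omega$. Then $\inf_X\mathcal F_W=\min_X\mathcal F_{\WD}$. In particular, Det-quasiconvex energies have minimizers in $X$.
\end{itemize}
\end{theorem}

The next two theorems concern M\"uller's problem.

\begin{theorem}\label{thm:dirichlet}
Let $\Omega$ be bounded and open, and let $J\colon\Omega\to\R$ be Lipschitz.
\begin{itemize}
\item[(a)] For every $g\in\W^{1,p}(\Omega;\R^d)$ there is $u\in g+\W^{1,p}_0(\Omega;\R^d)$ with $\Det\nabla u=J$ in $\Omega$.
\item[(b)] Let $\Omega$ be a Lipschitz domain and $g\colon\R^d\to\R^d$ a Lipschitz map. Then $u$ can be chosen so that its extension by $g$ satisfies $\Det\nabla u\in\Lp^1_{\rm loc}(\R^d)$ if and only if $\int_\Omega J=\int_\Omega\det\nabla g$.
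\end{itemize}
\end{theorem}

Part (a) needs no compatibility condition because surplus volume can leave through points of $\partial\Omega$. Part (b) rules this out.

\begin{theorem}\label{thm:non}
There is a compactly supported continuous function $J$ on $\R^d$ such that $\Det\nabla u=J$ has no solution in $\W^{1,p}(B;\R^d)$, for any ball $B$ centered at the origin and any $p\in(d^2/(d+1),\infty]$.
\end{theorem}

\section{A general correction principle}\label{sec:corr}

\begin{proposition}\label{prop:corr}
Let $U\subset\Omega$ be bounded open sets and $\T$ the Whitney triangulation of $U$. Suppose that $v\in\W^{1,p}(\Omega;\R^d)$, $f\in\Lp^1(\Omega)$ and $G\in\Lp^1(\Omega;\R^d)$ satisfy
\[
 \Det\nabla v=f+\dv G\quad\text{in }\Omega,\qquad G=0\quad\text{a.e.\ in }\Omega\setminus U .
\]
Let $\tilde f\in\Lp^1(\Omega)$ agree with $f$ outside $U$. For each $S\in\T$, assume that $\tilde f$ is Lipschitz inside $S$ and $\int_S\tilde f=\int_Sf$. Let $m_S>0$ be numbers with $\sum_Sm_S^p|S|<\infty$ and
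\begin{equation}\label{mS}
 \Bigl(\fint_{S^*}|\nabla v|^q\Bigr)^{d/q}+\fint_S\Bigl(|f|+\frac{|G|}{\ell_S}\Bigr)+\|\tilde f\|_{\Lp^\infty(S)}+\ell_S\|\nabla\tilde f\|_{\Lp^\infty(S)}\le m_S^d .
\end{equation}
Then there is $u\in v+\W^{1,p}_0(U;\R^d)$ such that
\[
 \Det\nabla u=\tilde f\quad\text{in }\Omega,\qquad \int_U|\nabla u|^p\le C(d,p)\sum_{S\in\T}m_S^p|S| .
\]
\end{proposition}

\begin{proof}
\step{Step 1: Weights.}
Let $D(S,S')$ be the distance in the graph that joins touching simplices. Choose $N=N(d)$ that bounds both the degree of this graph and the volume ratio of touching simplices. Put
\[
 M_S:=\sup_{S'}\,(2N^2)^{-D(S,S')}m_{S'} .
\]
Then $M_S\ge m_S$, the weights of touching simplices are comparable, and
\[
 \sum_SM_S^p|S|\le\sum_{S'}m_{S'}^p|S'|\sum_{k\ge0}N^{2k}(2N^2)^{-kp}\le2\sum_Sm_S^p|S| .
\]
We have $M_S^d\ell_S^{d+1}=(M_S^p\ell_S^d)^{d/p}\,\ell_S^{d+1-d^2/p}$. By~\eqref{range} it follows that
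\begin{equation}\label{abs}
 \sum_SM_S^d\,\ell_S|S|<\infty .
\end{equation}
This bound makes all series below absolutely convergent.

\step{Step 2: Folding.}
For each vertex $z$ choose a simplex $S(z)\ni z$, and let $k(z)$ be the color of $z$. Let $e_1,\dots,e_d$ be the standard basis and $e_0:=0$. For a large constant $\Lambda$, define $F:=v$ outside $U$, and let $F$ be affine on each simplex with
\[
 F(z):=\fint_{S(z)}v+\Lambda M_{S(z)}\ell_{S(z)}\,e_{k(z)} .
\]
Order the vertices $z_0,\dots,z_d$ of $S$ by color. Poincar\'e's inequality on $S^*$ gives
\[
 F(z_k)-F(z_0)=\alpha_ke_k+O(M_S\ell_S),
\]
where $\alpha_k$ is comparable to $\Lambda M_S\ell_S$. Hence, for large $\Lambda$, the gradient $A_S$ of $F$ on $S$ satisfies
\begin{equation}\label{AS}
 |A_S|\le C\Lambda M_S,\qquad |A_S^{-1}|\le C(\Lambda M_S)^{-1},
\end{equation}
with $C$ independent of $\Lambda$.

Again by Poincar\'e's inequality, $(F-v)/\dist(\cdot,\partial U)\in\Lp^p(U)$. Since also $\nabla F\in\Lp^p(U)$, we have $F-v\in\W^{1,p}_0(U)$. Put $G':=G+\Gamma(v,F)$. This field vanishes outside $U$. By~\eqref{Gamma}, \eqref{Gammaest} and the Sobolev--Poincar\'e inequality,
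\begin{equation}\label{Gprime}
 \Det\nabla F=f+\dv G'\quad\text{in }\Omega,\qquad \fint_S|G'|\le C_\Lambda M_S^d\ell_S .
\end{equation}

\step{Step 3: Shearing and cavitating.}
Each $(d-1)$-face $\sigma$ belongs to two simplices, which we label $S_\sigma^+$ and $S_\sigma^-$. Let $n_\sigma$ be the unit normal pointing into $S_\sigma^-$, and let $a_\sigma$ be a unit normal to $F(\sigma)$. On the hyperplane of $\sigma$ fix a smooth function $b_\sigma\ge0$, supported in the copy of $\sigma$ shrunk by $\frac12$ about its barycenter. We require that $|\nabla b_\sigma|\le1$ and that $\int_\sigma b_\sigma$ is comparable to $|S_\sigma^+|$. Let $t_\sigma\in\R$ be parameters, to be chosen in Step~5.

Fix $S$ and write points as $x=x_S+r\xi$, with $r>0$ and $x_S+\xi\in\partial S$. For a face $\sigma$ of $S$, let $P_\sigma$ be the projection onto the hyperplane of $\sigma$ along $A_S^{-1}a_\sigma$. Since $a_\sigma$ is parallel to $A_S^{-T}n_\sigma$, the sine of the angle between this direction and $\sigma$ is at least $(|A_S||A_S^{-1}|)^{-1}\ge c(d)$.

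On the collar $N_S:=\{|r-1|<\theta\}$ define
\[
 F_S(x):=F(x_S)+A_S(x-x_S)+t_\sigma b_\sigma(P_\sigma x)\,a_\sigma\qquad\text{if }x_S+\xi\in\sigma .
\]
For small $\theta=\theta(d)$ the last term vanishes when $x_S+\xi$ is near $\partial\sigma$, so $F_S$ is smooth. Moreover $b_\sigma\circ P_\sigma$ is constant in the direction $A_S^{-1}a_\sigma$. Therefore
\[
 \det\nabla F_S=\det A_S\quad\text{on }N_S,\qquad\text{whatever the values }t_\sigma .
\]
Next define, on $S\setminus\{x_S\}$,
\[
 \pi_S(x):=x_S+\rho(r,\xi)\,\xi,\qquad
 \rho(r,\xi)^d:=1-\frac{d}{\det A_S}\int_r^1\tilde f(x_S+s\xi)\,s^{d-1}\,ds .
\]
By~\eqref{mS} and~\eqref{AS}, $|\rho^d-1|\le C\Lambda^{-d}$. We now fix $\Lambda=\Lambda(d)$ so large that $\pi_S$ takes values in $N_S$. The map $\pi_S$ is the identity on $\partial S$, it satisfies $|\nabla\pi_S|\le C/r$, and
\[
 \det\nabla\pi_S=\frac{\rho^{d-1}\partial_r\rho}{r^{d-1}}=\frac{\tilde f}{\det A_S}.
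\]

Set $u:=F_S\circ\pi_S$ on each $S$, and $u:=v$ outside $U$. From both sides of $\sigma$ the trace of $u$ is $F+t_\sigma b_\sigma a_\sigma$. Suppose that
\begin{equation}\label{tbound}
 |t_\sigma|\le CM_{S_\sigma^+}\quad\text{for all }\sigma .
\end{equation}
Then on each $S$,
\[
 \det\nabla u=\tilde f,\qquad |u-F|\le CM_S\ell_S,\qquad |\nabla u|\le CM_S/r .
\]
As $p<d$, this gives $u-v\in\W^{1,p}_0(U)$ and the asserted bound on $\nabla u$.

It remains to compute $\Det\nabla u$. Let $\eta\in C_c^\infty(\Omega)$, and write $\eta_S:=\eta(x_S)$ and $[\eta]_\sigma:=\eta_{S_\sigma^+}-\eta_{S_\sigma^-}$. The normal component of $\Gamma(F,u)$ on $\sigma$ involves only tangential derivatives of $F$ and $u$. Since $u-F$ has the fixed direction $a_\sigma$ there, this component equals $t_\sigma b_\sigma\,a_\sigma\cdot(\cof A_{S_\sigma^+})n_\sigma$. Its integral over $\sigma$ is $t_\sigma\beta_\sigma$, where $\beta_\sigma$ does not depend on the parameters and, by~\eqref{AS},
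\begin{equation}\label{beta}
 |\beta_\sigma|\ge cM_{S_\sigma^+}^{d-1}|S_\sigma^+| .
\end{equation}
Apply Stokes' theorem to $(\eta-\eta_S)\Gamma(F,u)$ on $S\cap\{r>r_0\}$, where $u$ is Lipschitz. The inner boundary contributes $O(r_0)$. Letting $r_0\to0$ we get
\[
 -\int_S\Gamma(F,u)\cdot\nabla\eta=\int_S(\tilde f-\det A_S)(\eta-\eta_S)-\int_{\partial S}(\eta-\eta_S)\,\Gamma(F,u)\cdot n .
\]
Summing over $S$ and using~\eqref{Gamma} yields
\begin{equation}\label{id1}
 \langle\Det\nabla u-\Det\nabla F,\eta\rangle=\sum_S\int_S(\tilde f-\det A_S)(\eta-\eta_S)+\sum_\sigma t_\sigma\beta_\sigma[\eta]_\sigma .
\end{equation}

\step{Step 4: The defect of the folded map.}
Let $\eta^\sharp$ be the piecewise affine function on $U$ with $\eta^\sharp(z)=\eta_{S(z)}$. Then $\eta-\eta^\sharp$ has bounded gradient and is $O(\dist(\cdot,\partial U))$. By~\eqref{Gprime}, $\dv G'=\det\nabla F-f$ in $U$. Test this equation with $\eta-\eta^\sharp$, cut off at distance $\eps$ from $\partial U$. The error tends to zero with $\eps$ because $G'\in\Lp^1$. Hence
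\[
 \langle\Det\nabla F-f,\eta\rangle=-\int_UG'\cdot\nabla\eta=\int_U(\det\nabla F-f)(\eta-\eta^\sharp)-\int_UG'\cdot\nabla\eta^\sharp .
\]
On $S$ we have $\eta_S-\eta^\sharp=\sum_{z\in S}(\eta_S-\eta_{S(z)})\lambda_z$, where the $\lambda_z$ are the barycentric coordinates. So the right-hand side equals
\[
 \sum_S\int_S(\det A_S-f)(\eta-\eta_S)+\sum_S\sum_{z\in S}c_{S,z}\,(\eta_S-\eta_{S(z)}),
\]
where
\[
 c_{S,z}:=\int_S\bigl[(\det A_S-f)\lambda_z+G'\cdot\nabla\lambda_z\bigr],\qquad |c_{S,z}|\le CM_S^d|S| .
\]
Join $S$ to $S(z)$ by a chain of distinct simplices containing $z$, consecutive ones sharing a face. Along this chain, $\eta_S-\eta_{S(z)}$ is a sum of terms $\pm[\eta]_\sigma$. Each face is crossed by boundedly many chains. We obtain numbers $c_\sigma$, independent of $\eta$, such that $|c_\sigma|\le CM_{S_\sigma^+}^d|S_\sigma^+|$ and
\begin{equation}\label{id2}
 \langle\Det\nabla F-f,\eta\rangle=\sum_S\int_S(\det A_S-f)(\eta-\eta_S)+\sum_\sigma c_\sigma[\eta]_\sigma .
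\end{equation}

\step{Step 5: Cancellation.}
Choose $t_\sigma:=-c_\sigma/\beta_\sigma$. Then~\eqref{tbound} holds by~\eqref{beta}. Adding~\eqref{id1} and~\eqref{id2}, and using $\int_S\tilde f=\int_Sf$, we find
\[
 \langle\Det\nabla u-f,\eta\rangle=\sum_S\int_S(\tilde f-f)(\eta-\eta_S)=\int_\Omega(\tilde f-f)\,\eta .\qedhere
\]
\end{proof}

\section{Gluing and truncation}\label{sec:glue}

In this section $\Omega$ is bounded and open. We first show that admissible sequences with the same limit can be joined at a cost controlled by their energy in the transition layer.

\begin{proposition}\label{prop:glue}
Let $0<s<1$ and $s':=(1+s)/2$. Let $(u_j),(w_j)\subset\A(Q)$ have bounded energy, with $u_j-w_j\to0$ in $\Lp^p$. Then for large $j$ there are $z_j\in\A(Q)$ with $z_j=u_j$ in $sQ$, $z_j=w_j$ outside $s'Q$, and
\[
 \int_{Q\setminus sQ}\omega(\nabla z_j)\le C\int_{Q\setminus sQ}\bigl(\omega(\nabla u_j)+\omega(\nabla w_j)\bigr)+o(1).
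\]
The constant $C$ depends only on $d,p,\kappa$.
\end{proposition}

\begin{proof}
Let $U:=s'Q\setminus s\overline Q$. Take $\chi\in C_c^\infty(s'Q;[0,1])$ equal to $1$ near $s\overline Q$, and put
\[
 v_j:=\chi u_j+(1-\chi)w_j,\qquad f_j^0:=\chi\det\nabla u_j+(1-\chi)\det\nabla w_j .
\]
Write $\Gamma_j:=\Gamma(u_j,v_j)$ and $\Gamma_j':=\Gamma(w_j,v_j)$. By Rellich's theorem $u_j-w_j\to0$ in $\Lp^{d^2}$. Since $p>q$, both fields tend to zero in $\Lp^a$ for some $a>1$. By~\eqref{Gamma},
\begin{gather*}
 \Det\nabla v_j=f_j^0+\chi\dv\Gamma_j+(1-\chi)\dv\Gamma_j'=f_j^0+e_j+\dv G_j,\\
 G_j:=\chi\Gamma_j+(1-\chi)\Gamma_j',\qquad e_j:=\nabla\chi\cdot(\Gamma_j'-\Gamma_j).
\end{gather*}
Both $G_j$ and $e_j$ tend to zero in $\Lp^a$, and they are supported in a fixed compact subset of $U$.

If $I$ is an open interval, set $f_j:=f_j^0+e_j$. If $I$ is a point, then $\dv(\Gamma_j'-\Gamma_j)=0$, so $\int e_j=0$. In that case we use Bogovski\u{\i}'s theorem on a slightly smaller shell to absorb $e_j$ into $\dv G_j$, and we set $f_j:=f_j^0$. In both cases let $\tilde f_j:=\fint_Sf_j$ on each simplex $S$ of the Whitney triangulation of $U$.

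Apply Proposition~\ref{prop:corr}, with $m_S^d$ equal to $1$ plus the left-hand side of~\eqref{mS}. Only a fixed finite family of simplices meets the supports of $G_j$ and $e_j$. Using $t^{p/d}\le1+t$, we obtain $z_j$ with $\Det\nabla z_j=\tilde f_j$ and
\[
 \int_U|\nabla z_j|^p\le C\int_U\bigl(1+|\nabla v_j|^p+|f_j^0|\bigr)+o(1)\le C\int_U\bigl(\omega(\nabla u_j)+\omega(\nabla w_j)\bigr)+o(1).
\]

It remains to bound $\kappa(\tilde f_j)$, which is trivial if $I$ is a point. Otherwise Jensen's inequality gives
\[
 \kappa\Bigl(\fint_Sf_j^0\Bigr)\le\fint_S\bigl(\kappa(\det\nabla u_j)+\kappa(\det\nabla w_j)\bigr).
\]
In particular, for each fixed $S$ the numbers $\fint_Sf_j^0$ stay in a compact subset of the open interval $I$. Adding $\fint_Se_j$ on finitely many simplices therefore changes $\int_U\kappa$ by $o(1)$.
\end{proof}

The next result is the lower bound. Its proof removes concentrations without leaving the admissible class.

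\begin{proposition}\label{prop:lower}
Let $(u_j)\subset\A(\Omega)$ have bounded energy. Suppose that $u_j\wto u$ in $\W^{1,p}$ and that $(\nabla u_j)$ generates $\nu$. Then, for a.e.\ $x$,
\[
 \WD(\nabla u(x))\le\langle\nu_x,W\rangle\qquad\text{for all stored energies }W .
\]
\end{proposition}

\begin{proof}
\step{Step 1: Localization.}
Passing to a subsequence, let $\mu$ be the weak* limit of the measures $\omega(\nabla u_j)\,dx$. Almost every $x$ has the following properties:
\begin{itemize}
\item $A:=\nabla u(x)\in\K$ and $\langle\nu_x,\omega\rangle<\infty$;
\item the blow-ups of $u$ at $x$ converge in $\Lp^p(Q)$ to $y\mapsto Ay$;
\item $x$ is a Lebesgue point of $\langle\nu_\cdot,h\rangle$ for all $h$ in a countable dense subset of $C_0(\R^{d\times d})$;
\item for some $\vartheta<\infty$ and all compact sets $E$, $r^{-d}\mu(x+rE)\to\vartheta|E|$ as $r\to0$.
\end{itemize}
Fix such a point, a number $s\in(0,1)$, and a stored energy $W$. We may assume $W\ge0$.

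A diagonal choice of rescalings of the $u_j$ gives a sequence $w_k\in\A(Q)$ of bounded energy with three properties. It converges to $Ay$ in $\Lp^p$, its gradients generate the homogeneous measure $\nu_x$, and $\limsup_k\int_{Q\setminus sQ}\omega(\nabla w_k)\le\vartheta(1-s^d)$. Gluing $w_k$ to $Ay$ by Proposition~\ref{prop:glue}, we find $z_k\in\A_A$ with $z_k=w_k$ in $sQ$, $z_k=Ay$ outside $s'Q$, and
\[
 \limsup_k\int_{Q\setminus sQ}\omega(\nabla z_k)\le C\delta,\qquad \delta:=(\vartheta+\omega(A))(1-s^d).
\]
We regard $z_k$ as defined on $\R^d$.

\step{Step 2: Truncation.}
Let $\mathcal M$ be the uncentered maximal operator. There is $C_0=C_0(d)\ge1$ with the following property. If $g\ge0$ and $S$ is a Whitney simplex of $\{\mathcal Mg>\lambda\}$, then the averages of $g$ over $S$ and $S^*$ are at most $C_0\lambda$.

Let $\lambda$ be large. If $I$ is open, let $\kappa_\lambda$ equal $\kappa$ on $\{\kappa\le C_0\lambda\}$, continued by tangent lines outside this interval. If $I$ is a point, let $\kappa_\lambda$ be the constant $\min\kappa$. In both cases $\kappa_\lambda$ is convex and Lipschitz, and $0\le\kappa_\lambda\le\kappa$. Moreover $\kappa_\lambda(t)=\kappa(t)$ whenever $t\in I$ and $\kappa_\lambda(t)\le C_0\lambda$. Put
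\[
 \gamma_\lambda(B):=\lambda^{1-q/p}|B|^q+|\det B|+\kappa_\lambda(\det B),\qquad U_k:=\{\mathcal M\gamma_\lambda(\nabla z_k)>\lambda\}.
\]
By Young's inequality, $(\gamma_\lambda-\lambda/2)^+\le(C\omega-\lambda/4)^+$. So, for large $\lambda$, the functions $\psi_k:=(\gamma_\lambda(\nabla z_k)-\lambda/2)^+$ vanish outside $s'Q$ and are bounded in $\Lp^1$, uniformly in $k$ and $\lambda$. Since $U_k\subset\{\mathcal M\psi_k>\lambda/2\}$, we have $U_k\Subset Q$ for all $k$ once $\lambda$ is large enough.

For fixed $\lambda$ the sequence $(\gamma_\lambda(\nabla w_k))$ is equiintegrable, because $q<p$ and the Jacobians are equiintegrable. The weak type inequality now gives
\begin{equation}\label{Uk}
 \limsup_k\lambda|U_k|\le C\limsup_k\int\psi_k\le C\bigl\langle\nu_x,(C\omega-\lambda/4)^+\bigr\rangle+C\delta .
\end{equation}

Apply Proposition~\ref{prop:corr} in $U_k$ with $v=z_k$, $f=\det\nabla z_k$, $G=0$ and $\tilde f=\fint_Sf$ on $S$. We may take $m_S=C\lambda^{1/p}$. Jensen's inequality gives $\kappa_\lambda(\tilde f)\le C_0\lambda$ in $U_k$, and hence $\kappa(\tilde f)\le C_0\lambda$ there. We obtain $\varphi_k\in\A_A$ with $\varphi_k=z_k$ outside $U_k$ and $\int_{U_k}\omega(\nabla\varphi_k)\le C\lambda|U_k|$.

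Outside $U_k$ we have $\omega(\nabla z_k)\le C\lambda$ almost everywhere. Thus
\[
 \WD(A)\le\int_QW(\nabla\varphi_k)\le\int_{sQ}\min\{W(\nabla w_k),C\lambda\}+C\int_{Q\setminus sQ}\omega(\nabla z_k)+C\lambda|U_k| .
\]
The function $\min\{W,C\lambda\}$ extends from $\K$ to a bounded continuous function of all matrices. Hence the first integral on the right has a limit, which is at most $\langle\nu_x,W\rangle$. Using~\eqref{Uk}, let $k\to\infty$, then $\lambda\to\infty$, and finally $s\to1$.
\end{proof}

For upper bounds we insert test maps into an arbitrary admissible map.

\begin{proposition}\label{prop:upper}
Let $u\in\A(\Omega)$. Let $h_1,\dots,h_n$ be Borel functions on $\K$ with $|h_i|\le C\omega$, and let $g_1,\dots,g_n\in\Lp^1(\Omega)$. Assume that for a.e.\ $x$ and every $\eps>0$ there is $\varphi\in\A_{\nabla u(x)}$ with
\[
 \int_Qh_i(\nabla\varphi)\le g_i(x)+\eps\qquad(i=1,\dots,n).
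\]
Then for every $\eps>0$ there are a map $z\in\A(\Omega)$ and finitely many disjoint cubes $Q_l\Subset\Omega$ of diameter less than $\eps$ such that $|\Omega\setminus\bigcup_lQ_l|<\eps$, the map $z-u$ has compact support in $\bigcup_lQ_l$, and
\[
 \int_{Q_l}h_i(\nabla z)\le\int_{Q_l}(g_i+\eps)\qquad\text{for all }i,l .
\]
\end{proposition}

\begin{proof}
Let $x$ be a Lebesgue point of $\omega(\nabla u)$ and of the $g_i$ at which the blow-ups $u_r$ of $u$ converge in $\Lp^p(Q)$ to $Ay$, where $A=\nabla u(x)$. Choose $\varphi$ for the tolerance $\eps/3$. Along a sequence $r\to0$, use Proposition~\ref{prop:glue} to join $Ay$ on the inside to $u_r$ on the outside. Then insert $\varphi$ in $sQ$. The resulting maps $z_r\in\A(Q)$ agree with $u_r$ near $\partial Q$, and
\[
 \int_Qh_i(\nabla z_r)\le s^d\int_Qh_i(\nabla\varphi)+C(1-s^d)\,\omega(A)+o(1).
\]
Take $s$ close to $1$ and scale back. This gives the required modification on arbitrarily small cubes centered at $x$. Vitali's covering theorem finishes the proof.
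\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Relaxation}

\begin{proof}[Proof of Theorem~\ref{thm:relax}]
We may assume $W\ge0$.

\step{Step 1: Continuity of the envelope.}
Since $\omega$ is Det-quasiconvex, $c\,\omega-C\le\WD\le W$. Let $A_j\to A$ and $A_j'\to A$ in $\K$. Glue $A_jy$ on the inside to $A_j'y$ on the outside, and insert in $sQ$ an almost optimal test map for $A_j$. This shows that
\[
 \WD(A_j')\le\WD(A_j)+C(1-s^d)\,\omega(A)+o(1).
\]
Taking either sequence constant and letting $s\to1$, we see that $\WD$ is continuous. So $\WD$ is a stored energy.

\step{Step 2: Proof of (b).}
Let $u_j\wto u$ with $\liminf_j\mathcal F_W[u_j]<\infty$. Pass to a subsequence that realizes the lower limit and generates a Young measure $\nu$. Then $u\in\A(\Omega)$ by~\eqref{closed}. The lower semicontinuity of $W$ and Proposition~\ref{prop:lower} give
\[
 \lim_j\mathcal F_W[u_j]\ge\int_\Omega\langle\nu_x,W\rangle\,dx\ge\mathcal F_{\WD}[u].
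\]
Conversely, let $u\in\A(\Omega)$. Apply Proposition~\ref{prop:upper} with $h_1=W$, $g_1=\WD(\nabla u)$ and $\eps=1/j$. The resulting maps $u_j$ satisfy $\limsup_j\mathcal F_W[u_j]\le\mathcal F_{\WD}[u]$. Poincar\'e's inequality on the cubes $Q_l$ shows that $u_j\wto u$. If $u\notin\A(\Omega)$, the constant sequence will do.

\step{Step 3: Conclusion.}
Let $\varphi\in\A_A$. The recovery sequence for $\varphi|_Q$ given by (b) lies in $\A_A$, so $\WD(A)\le\int_Q\WD(\nabla\varphi)$. Hence $\WD$ is Det-quasiconvex. It is the largest such minorant because taking envelopes is monotone. This proves (a).

Part (c) follows from (b); for the necessity take $u$ affine. In (d), the functional $\mathcal F_{\WD}$ attains its minimum on $X$ by coercivity, \eqref{closed}, (a) and (c). The recovery sequence of a minimizer stays in $X$, so the two infima agree. If $\Omega_0=\Omega$, then $X$ is nonempty by Theorem~\ref{thm:dirichlet}(a), proved below, applied with a constant $J\in I$.
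\end{proof}

\subsection{Characterization of Young measures}

\begin{proof}[Proof of Theorem~\ref{thm:YM}]
(i) $\Rightarrow$ (ii): After adding constants, we may assume that $u_j\wto u$. Then (I) follows from the lower semicontinuity of $\omega$. Condition (II) follows from~\eqref{closed} and the equiintegrability of the Jacobians. Condition (III) follows from Proposition~\ref{prop:lower}.

(ii) $\Rightarrow$ (i): By (I), (II), (D2) and Jensen's inequality, $u\in\A(\Omega)$. Fix $x$ such that (III) holds, $\langle\nu_x,\omega\rangle<\infty$ and $A:=\nabla u(x)\in\K$. Let $h_1,h_2,\dots$ be dense in $C_0(\R^{d\times d})$. For $n\in\mathbb N$, let $\mathcal C\subset\R^{n+1}$ be the closure of the set of points
\[
 \Bigl(\int_Qh_1(\nabla\varphi),\dots,\int_Qh_n(\nabla\varphi),\ t+\int_Q\omega(\nabla\varphi)\Bigr),\qquad\varphi\in\A_A,\ t\ge0 .
\]
This set is convex, since two test maps can be inserted into the cubes of a fine grid in any proportion.

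We claim that $\mathcal C$ contains $(\langle\nu_x,h_1\rangle,\dots,\langle\nu_x,h_n\rangle,\langle\nu_x,\omega\rangle)$. Otherwise, separation gives $W=\sum_ia_ih_i+b\,\omega$ with $b\ge0$ and $\langle\nu_x,W\rangle<\WD(A)$. The inequality persists if $b$ is increased slightly, so we may assume that $W$ is a stored energy. But then Theorem~\ref{thm:relax}(a) and (III) give $\WD(A)\le\langle\nu_x,\WD\rangle\le\langle\nu_x,W\rangle$, a contradiction.

By the claim, Proposition~\ref{prop:upper} applies to the functions $h=\omega,\pm h_1,\dots,\pm h_j$, with $g(x)=\langle\nu_x,h\rangle$ and $\eps=1/j$. The resulting maps $u_j$ agree with $u$ near $\partial\Omega$, their gradients generate $\nu$, and
\[
 \limsup_j\int_\Omega\omega(\nabla u_j)\le\int_\Omega\langle\nu_x,\omega\rangle\,dx .
\]
Since $\min\{\omega,T\}$ is lower semicontinuous, it follows for every $T$ that
\[
 \limsup_j\int_\Omega(\omega(\nabla u_j)-T)^+\le\int_\Omega\langle\nu_x,(\omega-T)^+\rangle\,dx .
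\]
The right-hand side tends to zero as $T\to\infty$, which proves equiintegrability.
\end{proof}

\subsection{Connection to the Dacorogna--Moser theory}

\begin{proof}[Proof of Theorem~\ref{thm:dirichlet}]
(a) Use the Whitney triangulation of $U=\Omega$. Let $v$ be piecewise affine with vertex values $\fint_{S(z)}g$, and put $b_S:=1+\fint_{S^*}|\nabla g|$. As in Step~2 of the proof of Proposition~\ref{prop:corr}, we have $v-g\in\W^{1,p}_0$ and $|\nabla v|\le Cb_S$ on $S$. Moreover $\sum_Sb_S^p|S|<\infty$. The function $h:=\det\nabla v-J$ satisfies $|h|\le Cb_S^d$ on $S$.

We transport $h$ to the boundary along segments. Let $y_S\in\partial\Omega$ be a point nearest to $x_S$. Define $G_S\in\Lp^1(\Omega;\R^d)$ by requiring, for all continuous fields $Y$,
\[
 \int_\Omega G_S\cdot Y=\int_Sh(y)\int_0^1(y_S-y)\cdot Y\bigl(y+t(y_S-y)\bigr)\,dt\,dy .
\]
Then $\dv G_S=h\,1_S$ in $\Omega$, and $\int_{S'}|G_S|\le Cb_S^d|S|\,\ell_{S'}$ for every simplex $S'$.

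The segments lie in the ball about $x_S$ of radius $|y_S-x_S|$, and this ball is contained in $\Omega$. Along them, the distance to $\partial\Omega$ is comparable to the distance to $y_S$. So they meet boundedly many simplices $S'$ of each dyadic size, and all of these have $\ell_{S'}\le C\ell_S$. As $p<d$,
\[
 \sum_{S'}\Bigl(\fint_{S'}\frac{|G_S|}{\ell_{S'}}\Bigr)^{p/d}|S'|\le C\,(b_S^d|S|)^{p/d}\,\ell_S^{d-p}\le Cb_S^p|S| .
\]
The sum $G:=\sum_SG_S$ converges in $\Lp^1$, by the computation giving~\eqref{abs}, and $\Det\nabla v=J+\dv G$. Since $t\mapsto t^{p/d}$ is subadditive, the last estimate can be summed over $S$. Thus Proposition~\ref{prop:corr} applies with $f=\tilde f=J$.

(b) For the necessity, test~\eqref{Gamma} with a function equal to $1$ near $\overline\Omega$. For the sufficiency, Bogovski\u{\i}'s theorem gives $G\in\W^{1,2}_0(\Omega;\R^d)$ with $\dv G=\det\nabla g-J$. By Hardy's inequality, $G/\dist(\cdot,\partial\Omega)\in\Lp^2(\Omega)$. Now apply Proposition~\ref{prop:corr} in a ball containing $\overline\Omega$, with $U=\Omega$ and $v=g$. Take $f=\tilde f$ equal to $J$ in $\Omega$ and to $\det\nabla g$ outside.
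\end{proof}

\section{Lack of solvability for continuous data}\label{sec:non}

Where the Jacobian is close to a small number $t$, an oscillation of size $\eps$ in the data costs energy of order $\eps^2/|t|$. We let the data perform a random walk through the scales. The costs then add up to a divergent logarithm.

Let $E_m$ denote averaging over the dyadic subcubes of $Q$ of side $2^{-m}$. Put
\[
 V(A):=(1+|A|^2)^{p/2}-1 .
\]
This convex function is comparable to $|A|^2$ for $|A|\le1$ and to $|A|^p$ for $|A|\ge1$. Taylor's formula gives
\begin{equation}\label{bregman}
 V(A+\xi)-V(A)-DV(A):\xi\ge c_LV(\xi)\qquad\text{for }|A|\le L .
\end{equation}

\begin{lemma}\label{lem:step}
For every $L\ge1$ there is $c_L>0$ with the following property. For each $\delta\in(0,1)$ there are $m\in\mathbb N$, a number $\eps\in(0,\delta/2)$ with $1/\eps\in\mathbb N$, and a function $h=E_mh\colon Q\to\{-1,1\}$ of mean zero such that
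\[
 \int_QV(E_m\nabla u-E_0\nabla u)\ge c_L\frac{\eps^2}{|t|+\delta}
\]
whenever $|t|\le1$, $\|\nabla u\|_{\Lp^p(Q)}\le L$, and $\Det\nabla u=f$ with $|f|\le1$ and $E_mf=t+\eps h$.
\end{lemma}

\begin{proof}
For $R>0$ choose dyadic step functions $h_R$ of mean zero, with values $\pm1$, such that $\|h_R-\operatorname{sgn}\sin(R|x|)\|_1\to0$ as $R\to\infty$. We will take $h=h_R$ with $R=R(L,\delta)$, and then choose $\eps$ small.

\step{Step 1: Linearization.}
Suppose first that $\Det\nabla u=t+\eps h$ exactly, with $|t|\le1$. Let $|A|\le L$, $w:=u-Ax$ and $B:=\int_QV(\nabla w)$. We claim that
\begin{equation}\label{claim}
 B\ge c\,\eps^2/\beta,\qquad\text{where }\beta:=L^{d-2}(|t|+\delta)\text{ and }c=c(d,p).
\end{equation}
We may assume that $B\le\eps^2/\delta\le1$. Splitting $Q$ according to whether $|\nabla w|\le1$, we get
\begin{equation}\label{split}
 \|\nabla w\|_p^d\le CB,\qquad\int_Q|a||\nabla w|\le C\|a\|_2B^{1/2}+C\|a\|_\infty B\quad\text{for }a\in\Lp^\infty(Q).
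\end{equation}
Expand $\Det(A+\nabla w)$ in the minors of $\nabla w$. Those of order $2,\dots,d-1$ are bounded pointwise by $CV(\nabla w)$, because $p>d-1$. The term of order $d$ satisfies $|\langle\Det\nabla w,\eta\rangle|\le C\|\nabla\eta\|_\infty\|\nabla w\|_p^d$. Therefore, for $\eta\in C_c^\infty(Q)$,
\begin{equation}\label{lin}
 \Bigl|(t-\det A)\int\eta+\eps\int h\eta-\int\eta\,\cof A:\nabla w\Bigr|\le C_L\|\eta\|_{C^1}B .
\end{equation}
Taking a fixed $\eta$ with integral one gives $|t-\det A|\le C_{L,\delta}\,\eps$. In particular $|\det A|\le|t|+\delta$ for small $\eps$.

\step{Step 2: The directions in which the linearization is weak.}
The two largest singular values $s_1\ge s_2$ of $\cof A$ satisfy $s_1s_2\le L^{d-2}|\det A|\le\beta$. Put $s:=\max\{s_1,\sqrt\beta\}$ and $\theta:=\beta/s^2$. Then $c_{L,\delta}\le\theta\le1$ and $s_2\le\beta/s$. Let $e$ be a unit vector with $|(\cof A)e|=s_1$, and write $n:=x/|x|$. We have
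\[
 |(\cof A)n|\le2\beta/s\qquad\text{where }|n\cdot e|\le\theta .
\]
Choose a smooth function $0\le\zeta\le1$, supported in $\{\frac18<|x|<\frac12,\ |n\cdot e|<\theta\}$, with $\int\zeta\ge c\theta$ and $\|\zeta\|_{C^1}\le C_{L,\delta}$. Its support has measure at most $C\theta$. Put $\eta:=\zeta\sin(R|x|)$. As $R\to\infty$ we have $\int\eta\to0$ and $\int h\eta-\frac2\pi\int\zeta\to0$, uniformly over all such $\zeta$.

Let $b$ be a row of $\cof A$, and put $\psi:=-R^{-1}\zeta\cos(R|x|)$. The field $\dv[\psi\,(b\otimes n-n\otimes b)]$ is compactly supported and divergence-free. It differs from $\eta\,(b-(b\cdot n)n)$ by at most $C_{L,\delta}/R$. Together with~\eqref{split} this gives
\[
 \Bigl|\int\eta\cof A:\nabla w\Bigr|\le\int\zeta\,|(\cof A)n|\,|\nabla w|+\frac{C_{L,\delta}}R\|\nabla w\|_1
 \le C\frac\beta s\,\theta^{1/2}B^{1/2}+C_{L,\delta}\Bigl(\frac\eps R+\eps^2\Bigr).
\]
Use this in~\eqref{lin}. Choosing first $R$ large and then $\eps$ small, we obtain $c\theta\eps\le C(\beta/s)\theta^{1/2}B^{1/2}$. Hence $B\ge c\,\eps^2\theta s^2/\beta^2=c\,\eps^2/\beta$, which is~\eqref{claim}.

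\step{Step 3: Choice of $m$.}
Put $c_L:=cL^{2-d}/2$, with $c$ from~\eqref{claim}. Suppose that the assertion fails for arbitrarily large $m$, with counterexamples $u_m,f_m,t_m$. Along a subsequence, and after adding constants, $u_m\wto u$ and $t_m\to t$. Moreover $f_m$ converges weakly* to $t+\eps h$, and $E_m\nabla u_m\wto\nabla u$ in $\Lp^p$. By (D1), $\Det\nabla u=t+\eps h$. By the convexity of $V$,
\[
 \int_QV(\nabla u-E_0\nabla u)\le c_L\frac{\eps^2}{|t|+\delta}.
\]
This contradicts~\eqref{claim} with $A=E_0\nabla u$.
\end{proof}

\begin{proposition}\label{prop:bad}
For every $K\ge1$ there is $f\in C_c(Q)$ with $|f|\le1$ such that every solution $u\in\W^{1,p}(Q;\R^d)$ of $\Det\nabla u=f$ has $\|\nabla u\|_p>K$.
\end{proposition}

\begin{proof}
By (D1), the set of data that admit a solution with $\|\nabla u\|_p\le K$ is closed in $\Lp^1$. It therefore suffices to find a step function $f$ with the stated properties.

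Let $L:=4^{1/p}K$. For a small $\delta$, take $m,\eps,h$ from Lemma~\ref{lem:step}. Call the dyadic cubes of side $2^{-km}$ the cubes of generation $k$. Set $f_0:=0$. On each cube of generation $k$ where $|f_k|<1$, obtain $f_{k+1}$ by adding to $f_k$ the rescaled copy of $\eps h$. On the other cubes put $f_{k+1}:=f_k$. Thus $(f_k)$ is a simple random walk with step $\eps$, stopped at $\pm1$. Choose $N$ such that $|\{|f_N|=1\}|\ge\frac34$, and put $f:=f_N$.

Suppose that $\Det\nabla u=f$ and $\|\nabla u\|_p\le K$. Put $A_k:=E_{km}\nabla u$. Let $\tau(x)$ be the first $k$ for which $E_{km}|\nabla u|^p(x)>L^p$, or $N$ if that is smaller. Then $|\{\tau<N\}|\le\frac14$.

Define $\Psi$ by $\Psi(0)=\Psi'(0)=0$ and $\Psi''(t)=1/(|t|+\delta)$. Consider a cube $Q'$ of generation $k$ on which $\tau>k$ and $f_k=t$ with $|t|<1$. By~\eqref{bregman} and the rescaled Lemma~\ref{lem:step},
\[
 \fint_{Q'}\bigl(V(A_{k+1})-V(A_k)\bigr)\ge c_L\frac{\eps^2}{|t|+\delta}\ge c_L\fint_{Q'}\bigl(\Psi(f_{k+1})-\Psi(f_k)\bigr).
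\]
The last step uses $\eps<\delta/2$. If $|t|=1$, the inequality between the outer terms holds by Jensen's inequality. Summing over all cubes and generations gives
\[
 C(1+K^p)\ge\int_QV(\nabla u)\ge\int_QV(A_\tau)\ge c_L\int_Q\Psi(f_\tau)\ge\frac{c_L}2\Psi(1)\ge\frac{c_L}4\log\frac1{2\delta}.
\]
Since $c_L$ does not depend on $\delta$, this is impossible for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
Choose exponents $p_i<d$ decreasing to $q$, and disjoint cubes $Q_i=Q_{r_i}(x_i)$ that converge to the origin. Let $f^{(i)}$ be given by Proposition~\ref{prop:bad} for the exponent $p_i$ and a constant $K_i\ge i\,2^{i/d}r_i^{-d/p_i}$. The function
\[
 J(x):=\sum_i2^{-i}f^{(i)}\Bigl(\frac{x-x_i}{r_i}\Bigr)
\]
is continuous and has compact support. Suppose that $u\in\W^{1,p}(B;\R^d)$ solves $\Det\nabla u=J$ for some $p>q$. For large $i$ we have $p_i<p$ and $Q_i\subset B$. Then $2^{i/d}r_i^{-1}u(x_i+r_i\,\cdot)$ solves the equation with datum $f^{(i)}$ in $Q$. It follows that $\|\nabla u\|_{\Lp^{p_i}(Q_i)}>i$ for all large $i$, contradicting $\nabla u\in\Lp^p(B)$.
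\end{proof}

\end{document}
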